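# A short proof that FPQ-choosable planarity is fixed-parameter tractable

Claude

*Autonomous unpublished manuscript*

**Abstract.** Liotta, Rutter and Tappini proved that FPQ-choosable planarity of a biconnected graph can be tested in time $O(D^{3b/2}n^2+n^3)$, where $b$ is the branchwidth and $D$ is the maximum number of FPQ-trees per vertex. We give a short proof with a slightly better bound. It rests on one elementary lemma: two cyclic orders of an FPQ-tree can be spliced along a common interval whenever they agree on one bit. No FPQ-tree is ever reduced, projected or intersected.

## 1. Introduction

Graphs are loopless and may have parallel edges. An *embedding* is the system of clockwise edge orders (*rotations*) of a crossing-free drawing in the sphere.

An *FPQ-tree* on a set $U$ is a tree $T$ with leaf set $U$ whose inner nodes have type F, P or Q. Each F- and Q-node has a reference rotation. We write $\sigma\in T$ if $\sigma$ is the cyclic order of the leaves in a plane drawing of $T$ in which

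- every F-node has its reference rotation, and
- every Q-node has its reference rotation or the reverse (its two *orientations*).

As usual, F- and Q-nodes have degree at least three, and $T$ has size $O(|U|)$.

Suppose each vertex $x$ of a graph $G$ has a list $L(x)$ of FPQ-trees on the set $E(x)$ of its incident edges. The input is *FPQ-choosable planar* if $G$ has an embedding in which the rotation at each $x$ belongs to some tree of $L(x)$.

**Theorem.** *Let $G$ be biconnected, with $n$ vertices, $m\ge 2$ edges and branchwidth $b$, and let every list have at most $D$ trees. FPQ-choosable planarity can be decided in time*
$$O\big(D^{3b/2}\,bn+D^3nm+n^3\big).$$

Since $2\le b\le n$, this is $O(D^{3b/2}n^2+n^3)$ when $m=O(n)$. Since $b$ is at most the treewidth plus one [11], the problem is fixed-parameter tractable in $D$ and the treewidth.

### Previous results

Gutwenger, Klein and Mutzel [3] solved the case $D=1$ in linear time. The bound $O(D^{3b/2}n^2+n^3)$ is the main theorem of Liotta, Rutter and Tappini [1, Theorem 3], who also showed that the problem is hard for either parameter alone. Their analysis takes the number of edges to be $O(n)$; see the proof of [1, Lemma 4]. We keep $m$ explicit because unboundedly many parallel edges must at least be read. The journal version of [1] is [2], and our comparisons refer to [1]. I know of no other proof.

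The proof in [1] first intersects every input tree with the embedding tree of its vertex. It develops a theory of split edges, boundaries and extensible orders, and derives pertinent and skeletal FPQ-trees at the nodes of the SPQR-tree. It then proves three composition lemmas, for S-, P- and R-nodes. The P-node lemma relies on the Simultaneous PQ-Ordering theory of Bläsius and Rutter [4]. The R-node lemma uses sphere-cut decompositions.

### What is new

The contribution is the simpler proof.

- The splicing lemma (Lemma 1) holds for any FPQ-tree and any bipartition of its leaves. It replaces the embedding trees, the intersections, the theory of boundaries and both kinds of derived tree.
- One composition lemma (Lemma 2) covers all node types.
- Series and parallel nodes are treated together, by trying all choices of trees. Simultaneous PQ-Ordering and sphere-cut decompositions are not needed.

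As a by-product, $D^{3b/2}$ is multiplied by $bn$ instead of $n^2$.

From [1] we keep the plan of passing one tree and one bit per pole across each 2-cut, the use of 2-SAT, and the dynamic program on 3-connected pieces. Describing PQ-trees by intervals is classical [6, 7]. The wheel gadget in Lemma 3 is from [3], and it is combined with 2-SAT in [5]. No result of [1–7] is assumed.

## 2. Standard tools

We use linear-time planarity testing and embedding [13], linear-time 2-SAT [14], and facts (A) and (B) below.

If graphs $S_1,S_2$ share exactly one edge $e$ and its ends, their *2-sum* is $(S_1\cup S_2)-e$, and $e$ is called *virtual*. Embeddings of $S_1$ and $S_2$ *glue* to an embedding of the 2-sum: at each end of $e$, the rotations $(e\,\alpha_1)$ and $(e\,\alpha_2)$ become $(\alpha_1\alpha_2)$.

**(A) Triconnected components** [8, 9, 10]. A biconnected graph with at least three edges can be decomposed in linear time as a 2-sum of *pieces* arranged in a tree. Each piece is a *bond* (two vertices joined by at least three edges), a triangle, or *rigid* (simple and 3-connected), and no two bonds are adjacent. In any such decomposition the pieces are minors of the graph, and the embeddings of the graph are exactly those obtained by gluing arbitrary embeddings of the pieces. A planar rigid piece has exactly two embeddings, which are mirror images.

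This is the SPQR-tree with its cycles cut into triangles.

**(B) Branch decompositions** [11, 12]. A branch decomposition of $S$ is a tree whose inner nodes have degree three and whose leaves are the edges of $S$. The *middle set* $M(f)$ of a tree edge $f$ consists of the vertices of $S$ incident with edges on both sides of $f$. The width is $\max_f|M(f)|$, and the branchwidth is the minimum width. Branchwidth does not increase under taking minors. An optimal decomposition of a simple planar graph with $k$ vertices can be found in time $O(k^3)$.

## 3. Splicing two orders

Fix an FPQ-tree $T$ on $U$. The *branches* at an inner node $z$ are the subsets of $U$ lying in the components of $T-z$. Let $\mathcal I(T)$ consist of all branches, together with all unions of two branches that are consecutive in the reference rotation of an F- or Q-node. For each F-node, pick three leaves from three different branches. Then $\sigma\in T$ if and only if

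- **(a)** every set in $\mathcal I(T)$ is an interval of $\sigma$, and
- **(b)** every picked triple has in $\sigma$ the cyclic order prescribed by its F-node.

Indeed, the branches are intervals exactly when $\sigma$ comes from a plane drawing of $T$. The unions then fix the rotations at F- and Q-nodes up to reversal, and the triples exclude reversal at F-nodes.

Let $\{X,Y\}$ be a partition of $U$ into two nonempty sets. If $X$ is an interval of $\sigma$, write $\sigma=\sigma_X\sigma_Y$, where $\sigma_X$ and $\sigma_Y$ are linear orders of $X$ and $Y$.

A set $J$ *crosses* $\{X,Y\}$ if $J$ and $U\setminus J$ each meet both $X$ and $Y$. A crossing interval $J$ of $\sigma$ has one end inside $\sigma_X$ and the other inside $\sigma_Y$. So exactly one of the following holds, with all prefixes and suffixes nonempty and proper:

- **(0)** $J\cap X$ is a prefix of $\sigma_X$, and $J\cap Y$ is a suffix of $\sigma_Y$;
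- **(1)** $J\cap X$ is a suffix of $\sigma_X$, and $J\cap Y$ is a prefix of $\sigma_Y$.

If some member of $\mathcal I(T)$ crosses $\{X,Y\}$, fix one and call it the *marker*. The *bit* of an order $\sigma_X\sigma_Y\in T$ records which alternative holds for the marker. If there is no marker, the bit is $0$. The marker and the naming of the two alternatives are fixed once for each $T$ and $\{X,Y\}$.

The bit can be read from either $\sigma_X$ or $\sigma_Y$ alone. A marker can be found in time $O(|U|)$ by counting the elements of $X$ and of $Y$ in every branch.

**Lemma 1 (splicing).** *If $\sigma=\sigma_X\sigma_Y$ and $\tau=\tau_X\tau_Y$ belong to $T$ and have the same bit, then $\pi=\sigma_X\tau_Y$ belongs to $T$.*

*Proof.* A triple has at most one element in $Y$ or at most one in $X$. Accordingly, $\pi$ orders it as $\sigma$ does or as $\tau$ does. This gives (b).

For (a), let $J\in\mathcal I(T)$. If $J$ does not cross, then $J$ or its complement lies within $X$ or within $Y$. That set is an interval of $\sigma_X$ or of $\tau_Y$, so $J$ is an interval of $\pi$.

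Suppose $J$ crosses, and let $I$ be the marker. Complementing $I$ or $J$ affects neither the equality of the bits nor the claim. So assume both contain the first element of $\sigma_X$. Then $I\cap X$ and $J\cap X$ are prefixes of $\sigma_X$, and hence are nested.

Since the bits agree, $I\cap X$ is a prefix of $\tau_X$. A nonempty proper prefix and a nonempty proper suffix are never nested, so $J\cap X$ is also a prefix of $\tau_X$. Hence $J\cap Y$ is a suffix of $\tau_Y$. Together with the prefix $J\cap X$ of $\sigma_X$, it forms an interval of $\pi$. ∎

## 4. Cutting an instance in two

We generalize the problem so that an edge can stand for a subgraph. An *instance* consists of a biconnected graph $S$ with at least three edges and

- for each vertex $x$, a set $U_x$ partitioned into nonempty *blocks* $B(x,e)$, one for each edge $e$ at $x$;
- for each vertex $x$, a list $L(x)$ of FPQ-trees on $U_x$;
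- for each edge $e=xy$, a set of *allowed labels* in $L(x)\times\{0,1\}\times L(y)\times\{0,1\}$.

Bits and markers *at a block* $B$ refer to the partition $\{B,U_x\setminus B\}$. With each block and each tree we store the intersection of the block with its marker.

A cyclic order of $U_x$ *refines* a rotation at $x$ if it arises by replacing each edge $e$ by a linear order of $B(x,e)$. A *solution* consists of an embedding of $S$ and, for each $x$, a tree $T_x\in L(x)$ and an order $\sigma_x\in T_x$ refining the rotation at $x$. It gives the edge $e=xy$ the *label*
$$(T_x,\ \text{bit of }\sigma_x\text{ at }B(x,e),\ T_y,\ \text{bit of }\sigma_y\text{ at }B(y,e)),$$
and we require every label to be allowed. The original problem is the case where $U_x=E(x)$, $B(x,e)=\{e\}$, and all labels are allowed.

Decompose $S$ as in (A). A virtual edge $e=uv$ expresses $S$ as the 2-sum of two graphs $S_1,S_2$. We make each $S_i$ an instance by keeping the data of its vertices and old edges. At $x\in\{u,v\}$, the block of $e$ is the part of $U_x$ not covered by the other blocks in $S_i$. All labels are allowed on $e$. In both instances $e$ induces the same partition of $U_x$, so its labels have the same meaning in both.

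**Lemma 2 (cutting).** *$S$ has a solution if and only if $S_1$ and $S_2$ have solutions that give $e$ the same label.*

*Proof.* By (A), the embedding in a solution of $S$ is glued from embeddings of $S_1$ and $S_2$. Keeping all trees and orders gives the two required solutions.

Conversely, take two such solutions and glue their embeddings. Vertices other than $u,v$ keep their trees and orders. At $x\in\{u,v\}$, let $Y$ be the block of $e$ in $S_1$, and let $X=U_x\setminus Y$ be its block in $S_2$. The two solutions use the same tree $T$ at $x$, with orders $\sigma_X\sigma_Y$ and $\tau_X\tau_Y$, respectively, that have the same bit.

Give $x$ the order $\sigma_X\tau_Y$. It refines the glued rotation, and it belongs to $T$ by Lemma 1. Every block of $S$ keeps its linear order, so every edge of $S$ keeps its label. ∎

## 5. Instances with one tree per vertex

**Lemma 3.** *If every list consists of a single tree, we can find a solution, or report that none exists, in time $O(\sum_x|U_x|)$.*

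*Proof.* **Step 1: turn bits into orientations.** Form a biconnected graph $H$ by replacing each edge $e=xy$ with a new vertex $w_e$. Join $w_e$ to $x$ by parallel edges named by the elements of $B(x,e)$, and to $y$ likewise.

Since $H-\{x,w_e\}$ is connected, in every embedding the edges $B(x,e)$ are consecutive at both $x$ and $w_e$, in opposite orders. So an embedding of $H$ amounts to an embedding of $S$ with a refining order $\sigma_x$ at each $x$.

Let $x$ keep its tree $T_x$. Give $w_e$ a tree with two adjacent nodes $p_x,p_y$, where $p_x$ is built from $B=B(x,e)$ as follows, and $p_y$ symmetrically.

- If $B$ has no marker, $p_x$ is a P-node adjacent to the leaves $B$.
- If $B$ has marker $I$, then $p_x$ is a Q-node of degree three. Its two further neighbours are P-nodes, adjacent to the leaves $B\cap I$ and $B\setminus I$ respectively.

When $\sigma_x\in T_x$, the set $B\cap I$ is a prefix or a suffix of the order on $B$. So the new tree imposes no further restriction, and the orientation of $p_x$ records the bit. The allowed labels of $e$ thus become a constraint on the orientations of at most two Q-nodes. We also regard each F-node as a Q-node whose orientation is constrained.

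**Step 2: solve for the orientations.** Replace every vertex of $H$ by its tree, identifying the leaf edges with the incident edges of $H$. Embeddings of $H$ that obey the trees correspond, by expansion and contraction, to embeddings of the new graph in which each Q-node has its reference rotation or the reverse. Replacing a vertex $z$ by its tree preserves biconnectivity, because every branch attaches to the connected graph obtained by deleting $z$.

For each Q-node $q$, subdivide its incident edges and join the new vertices by a cycle in the reference order. The resulting wheel forces one of the two permitted rotations at $q$, and it can be drawn close to $q$ for either of them. The graph remains biconnected. If it is not planar, reject.

Otherwise decompose it by (A). Since its wheel is 3-connected, each Q-node lies, with all its edges, in a single rigid piece. Give each rigid piece a Boolean variable that selects one of its two embeddings. By (A), these variables can be set independently, and the orientation of each Q-node is one of the variables or its negation.

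Each constraint now involves at most two variables, so it is a conjunction of at most four 2-clauses. Solve this 2-SAT formula. If it is satisfiable, glue the selected embeddings with arbitrary embeddings of the other pieces, and undo the construction. All steps take linear time. ∎

## 6. Solving one piece

From now on $G$ is planar and has at least three edges, since the other cases are immediate. Decompose $G$ by (A).

**Lemma 4.** *Consider an instance on a piece $S$ of $G$, with $U_x=E(x)$ and the given lists, and let $e_0$ be an edge of $S$. The set of labels that $e_0$ receives in solutions can be computed in time*

- *$O(D^3m)$ if $S$ is a bond or a triangle;*
- *$O(D^{3b/2}bk+Dm+k^3)$ if $S$ is rigid with $k$ vertices.*

*Proof.* A bond or triangle has at most three vertices. Try each of the at most $D^3$ choices of trees, and each of the at most four allowed labels of $e_0$ that use those trees. Apply Lemma 3 with only that label allowed on $e_0$. Each call takes time $O(m)$.

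Now let $S$ be rigid. We treat its two embeddings separately and take the union of the results, so fix one of them.

Call $T\in L(x)$ *usable* if some $\sigma\in T$ refines the rotation at $x$. To find such a $\sigma$, apply Lemma 3 to the bond obtained from the edges at $x$ by identifying their other ends. Here $x$ keeps its blocks and has the tree $T$. The other vertex has singleton blocks and a single F-node with the reversed rotation, and all labels are allowed. Over all $x$ and $T$ this takes time $O(Dm)$.

*The bits do not depend on which $\sigma$ we found.* Let $\tau\in T$ be another refinement, let $X$ be a block with marker $I$, and let $Y=U_x\setminus X$. Since $x$ has degree at least three in $S$, the first and last elements of $\sigma_Y$ lie in different blocks. They therefore occur in the same order in $\tau_Y$. Exactly one of them lies in $I$. So $I\cap Y$ is a prefix of both $\sigma_Y$ and $\tau_Y$, or a suffix of both.

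Hence the label of an edge is determined by the trees at its ends. It remains to choose a usable tree at each vertex so that every edge gets an allowed label. This is a binary constraint problem on $S$ with at most $D$ values per vertex, and the usual dynamic program solves it.

By (B), compute a branch decomposition of $S$ of width at most $b$, and root it at the leaf $e_0$. For each tree edge $f$, record in an array the choices on $M(f)$ that extend to a choice satisfying all edges of $S$ below $f$. At a leaf, read this array from the allowed labels.

At an inner node with upper edge $f$ and lower edges $f_1,f_2$, enumerate the choices on $M(f)\cup M(f_1)\cup M(f_2)$. Keep those whose restrictions are recorded for both $f_1$ and $f_2$, and record their restrictions to $M(f)$. This is correct because the two subgraphs below share only vertices of $M(f_1)\cap M(f_2)$.

A vertex in one of the three middle sets lies in at least two of them, so their union has at most $3b/2$ vertices. Each of the $O(k)$ nodes therefore costs $O(D^{3b/2}b)$.

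The middle set at the root consists of the two ends of $e_0$. Convert the choices recorded there to labels, and keep those allowed on $e_0$. ∎

## 7. Proof of the theorem

Start with the original instance on $G$. While more than one piece remains, do the following.

1. Take a leaf $S_1$ of the tree of pieces. Let $e$ be its virtual edge, and let $S_2$ be the 2-sum of the other pieces.
2. By Lemma 4, compute the labels that $e$ receives in solutions of $S_1$.
3. Continue with $S_2$, in which $e$ is now an ordinary edge allowing exactly these labels.

By Lemma 2, each round preserves the existence of a solution. When one piece remains, apply Lemma 4 to any of its edges, and accept exactly when the result is nonempty.

For the running time, let the pieces have $k_1,k_2,\dots$ vertices. A 2-sum identifies two pairs of vertices, so $\sum_i(k_i-2)=n-2$. The triangles and rigid pieces satisfy $k_i\le3(k_i-2)$, so they have at most $3n$ vertices in total. Being simple and planar, they have $O(n)$ edges in total. Every bond shares an edge with one of them, unless it is the only piece. Hence there are $O(n)$ pieces.

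Initialization takes time $O(D^2m)$, as singleton blocks have no markers. The blocks and markers for a virtual edge take time $O(Dm)$. Summing these costs and the bounds of Lemma 4 over all pieces gives
$$O\big(D^{3b/2}\,bn+D^3nm+n^3\big).\qquad∎$$
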